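\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bond dilution in the 3D Ising model: universal bounds on sample-to-sample fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The critical exponents of the bond-diluted Ising model are measured from disorder averages of quantities that do not self-average. We prove that these averages represent typical samples, at every dilution, temperature and lattice size. The susceptibility $\chi'\propto\langle M^2\rangle$, divided by its mean, has variance at most 2, an exponential upper tail and a polynomial lower tail, with absolute constants. The magnetisation obeys similar bounds. The proof rests on a Gaussian inequality for disorder-averaged correlations. As a result, average and typical finite-size exponents coincide, and canonical and grand-canonical dilution give the same exponents. The bound $\nu\geq 2/d$ holds for individual samples, even after a sample-dependent shift of the critical point. Finally, we show that the Monte Carlo amplitude ratio $\Gamma_+/\Gamma_-=1.50(20)$ corresponds to $4.1(6)$ in the usual convention, under the standard scaling assumptions.
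}

\maketitle

\section{Introduction}\label{s1}

Quenched disorder is expected to change the critical behaviour of a ferromagnet whose specific heat exponent is positive~\cite{Harris74}. The three-dimensional Ising model is the standard example. Ballesteros {\em et al.}~\cite{Ball} studied it with site dilution. Berche, Chatelain, Berche and Janke~\cite{BCBJ} studied bond dilution, found compatible exponents, and estimated the susceptibility amplitude ratio. Hasenbusch {\em et al.}~\cite{HPPV} later obtained $\nu=0.683(2)$ and $\eta=0.036(1)$ for the common universality class.

These numbers come from disorder averages, and their meaning depends on the distributions behind them. Aharony and Harris~\cite{AH} predicted that relative widths tend to constants at a random fixed point. Simulations support this~\cite{WD,BCBJ}. In Ref.~\cite{BCBJ} the susceptibility histogram was seen to keep its shape up to $L=96$, without the long tail found for the four-state Potts model.

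Simulations cannot rule out other behaviour at larger sizes, and three possibilities have been discussed. Distributions may broaden without limit, as at an infinite-randomness fixed point~\cite{Fisher}. Each sample may have a sharp transition at its own temperature, so that averaging hides an intrinsic exponent $\nu<2/d$, as proposed by P\'azm\'andi, Scalettar and Zim\'anyi~\cite{PSZ}. The results may also depend on whether the number of impurities is fixed or fluctuates~\cite{WD,AHW}.

The closest rigorous results are the following. Chayes, Chayes, Fisher and Spencer~\cite{CCFS} proved $\nu\geq2/d$ for correlation lengths defined through disorder averages. For Bernoulli percolation, which is the zero-temperature limit of the diluted model, Hutchcroft~\cite{Hut} proved that the size of the largest cluster is universally tight around its median. To our knowledge, no size-independent bound on the relative fluctuations was known at the critical point of a disordered Ising model in three dimensions.

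We use the normalisation of Ref.~\cite{BCBJ},
\begin{equation}
-\beta{\cal H}=\sum_{e=(x,y)}K_e\,\delta_{\sigma_x,\sigma_y},\qquad \sigma_x=\pm1 .
\end{equation}
In the diluted model the graph is the periodic lattice with $V=L^d$ sites, $L\ge3$. Independently for each bond, $K_e=K$ with probability $p\in(0,1)$ and $K_e=0$ otherwise. Brackets denote thermal averages and a bar denotes the disorder average. With $M=\sum_x\sigma_x$ and $S=\langle M^2\rangle$, the observables are
\begin{equation}
m=\frac{\langle|M|\rangle}{V},\quad
\chi'=\frac{KS}{V},\quad
\chi=\chi'-KVm^2 .
\end{equation}
We write $R_F=\overline{F^2}/\bar F^2-1$ and $X=S/\bar S$. In the diluted model $X=\chi'/\bar\chi'$. Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\em On any finite graph, let the couplings $K_e\in[0,\infty]$ be independent, with arbitrary laws.

(i) For all $n\ge1$, $\overline{X^n}\leq(2n-1)!!$. In particular $R_S\leq2$, and for $\lambda\geq1$,
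\begin{equation}
{\rm Prob}(X\geq\lambda)\leq\sqrt\lambda\,e^{(1-\lambda)/2}.\label{up}
\end{equation}

(ii) For all $\varepsilon>0$,
\begin{equation}
{\rm Prob}(X\leq\varepsilon)\leq(4\varepsilon)^{1/9}.\label{low}
\end{equation}

(iii) $R_m\leq2$, and $X/3\leq(m/\bar m)^2\leq3X$ in every sample.}

\medskip
No scaling hypothesis enters the theorem, and it holds in particular on the whole critical line. It does not give the existence or the numerical values of the exponents, nor their equality for site and bond dilution.

Section~\ref{s2} establishes the correlation inequality on which the argument rests. Section~\ref{s3} proves Theorem~1. Section~\ref{s4} draws the consequences for finite-size scaling and then for temperature scaling. We conclude in Section~\ref{s5}.

\section{Averaged correlation functions}\label{s2}

We use two classical facts. By the Griffiths inequalities~\cite{GKS}, the correlation $\langle\sigma_A\rangle$, with $\sigma_A=\prod_{x\in A}\sigma_x$, is nonnegative and nondecreasing in every coupling. By the Harris inequality~\cite{Harris60}, a bounded nondecreasing function and a bounded nonincreasing function of independent variables have nonpositive covariance.

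\medskip\noindent{\bf Theorem 2.} {\em In the setting of Theorem~1, for any sites $x_1,\dots,x_{2n}$,}
\begin{equation}
\overline{\Big\langle\prod_i\sigma_{x_i}\Big\rangle}
\leq\sum_{j=2}^{2n}\overline{\langle\sigma_{x_1}\sigma_{x_j}\rangle}\;\,
\overline{\Big\langle\prod_{i\neq1,j}\sigma_{x_i}\Big\rangle}.\label{gauss}
\end{equation}

For nonrandom couplings this is Newman's Gaussian inequality~\cite{Newman}. Averaging his inequality gives averages of products on the right. These are at least the products of averages, so (\ref{gauss}) is stronger. We use the backbone expansion of Refs.~\cite{Aiz,AF}, in its high-temperature form. The point is that its two factors are monotone in opposite directions.

\medskip\noindent{\em Proof.} If $x_1=x_j$ for some $j\geq2$, the $j$th term equals the left side and the other terms are nonnegative. Otherwise let $A$ be the set of sites of odd multiplicity. It contains $x=x_1$, and it suffices to show
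\begin{equation}
\overline{\langle\sigma_A\rangle}\leq\sum_{y\in A\setminus\{x\}}
\overline{\langle\sigma_x\sigma_y\rangle}\;\,\overline{\langle\sigma_{A\setminus\{x,y\}}\rangle}.\label{gaussA}
\end{equation}

Put $t_e=\tanh(K_e/2)$, and let $E$ be the set of bonds. For $B\subset E$ define
\[
Z_B(A)=\sum_{\eta\subset B,\ \partial\eta=A}\ \prod_{e\in\eta}t_e ,
\]
where $\partial\eta$ is the set of sites of odd degree in $\eta$. The model that keeps only the bonds of $B$ has $\langle\sigma_A\rangle_B=Z_B(A)/Z_B(\emptyset)$.

Fix an order on $E$. Given $\eta$ with $\partial\eta=A$, start a walk at $x$. At the current site, examine the bonds not yet examined, in order, until one belongs to $\eta$, and cross that bond. Stop on first reaching a site $y\in A\setminus\{x\}$. Until then the current site has an odd number of unused bonds of $\eta$, so the walk can always continue.

Call the walk $\gamma$, and let $\hat\gamma$ be the set of examined bonds. This set is determined by $\gamma$. Let ${\cal W}_A(y)$ be the set of walks from $x$ to $y$ that never cross a bond examined at an earlier step, and that meet $A\setminus\{x\}$ only at their end. A graph $\eta$ produces such a walk $\gamma$ exactly when $\eta\cap\hat\gamma$ is the set of bonds of $\gamma$. The rest of $\eta$ is then any subset of $E\setminus\hat\gamma$ with boundary $A\setminus\{x,y\}$. Hence
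\begin{equation}
\langle\sigma_A\rangle=\sum_y\sum_{\gamma\in{\cal W}_A(y)}\rho(\gamma)\,
\langle\sigma_{A\setminus\{x,y\}}\rangle_{E\setminus\hat\gamma},\label{bb}
\end{equation}
where
\[
\rho(\gamma)=\frac{Z_{E\setminus\hat\gamma}(\emptyset)}{Z_E(\emptyset)}\prod_{e\in\gamma}t_e
=\frac{\prod_{e\in\gamma}t_e}
{\big\langle\prod_{e\in\hat\gamma}(1+t_e\sigma_e)\big\rangle_{E\setminus\hat\gamma}}
\]
and $\sigma_e$ is the product of the two spins of $e$.

Condition on the couplings in $\hat\gamma$. The last denominator is a nonnegative combination of correlations, so $\rho(\gamma)$ is nonincreasing in the remaining couplings. The second factor in (\ref{bb}) is nondecreasing in them, and it does not depend on the couplings in $\hat\gamma$. The Harris inequality, followed by the Griffiths inequality, gives
\[
\overline{\rho(\gamma)\langle\sigma_{A\setminus\{x,y\}}\rangle_{E\setminus\hat\gamma}}
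\leq\overline{\rho(\gamma)}\;\,\overline{\langle\sigma_{A\setminus\{x,y\}}\rangle}.
\]
Finally ${\cal W}_A(y)\subset{\cal W}_{\{x,y\}}(y)$. Applying (\ref{bb}) to $\{x,y\}$ therefore gives $\sum_{\gamma\in{\cal W}_A(y)}\rho(\gamma)\leq\langle\sigma_x\sigma_y\rangle$, and (\ref{gaussA}) follows. \hfill$\square$

\medskip
Summing (\ref{gauss}) over all sites and iterating, we obtain
\begin{equation}
\overline{\langle M^{2n}\rangle}\leq(2n-1)!!\,\bar S^{\,n}.\label{mom}
\end{equation}

\section{Non-self-averaging}\label{s3}

We now prove the three parts of Theorem~1.

\medskip\noindent{\em Upper tail.} Jensen's inequality gives $S^n\leq\langle M^{2n}\rangle$, so (\ref{mom}) yields the moment bound in (i). Summing the exponential series,
\[
\overline{e^{uX}}\leq(1-2u)^{-1/2},\qquad 0\le u<1/2 .
\]
Markov's inequality with $u=(1-1/\lambda)/2$ gives (\ref{up}).

\medskip\noindent{\em Lower tail.} Moment bounds alone would allow a finite fraction of samples to have $X\approx0$. We exclude this by using the fact that (i) still holds after any set of couplings has been frozen. The argument is a martingale version of the passage from a reverse H\"older inequality to a negative moment~\cite{CF}.

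Reveal the couplings one at a time, and let $X_i$ be the conditional mean of $X$ given the first $i$ of them. Then $X_0=1$ and $X_{|E|}=X$. Under each conditional law the couplings are independent, so (i) gives
\begin{equation}
{\rm Var}(X\mid K_1,\dots,K_i)\leq2X_i^2.\label{cvar}
\end{equation}

A single bond has a bounded effect. Let the subscript $0$ mean that $K_e=0$, the other couplings being fixed. Then
\[
\langle M^2\rangle_0\leq\langle M^2\rangle
=\frac{\langle M^2(1+t_e\sigma_e)\rangle_0}{1+t_e\langle\sigma_e\rangle_0}
\leq2\langle M^2\rangle_0 .
\]
Consequently $X_i\geq X_{i-1}/2$.

Set $\tau_0=0$, and let $\tau_{k+1}$ be the first $i>\tau_k$ with $X_i\leq X_{\tau_k}/4$, or $\infty$ if there is none. Condition on the couplings revealed up to a finite $\tau_k$, and consider
\[
Y=X_{\min(\tau_{k+1},|E|)}/X_{\tau_k}.
\]
By optional stopping and (\ref{cvar}), $Y$ has mean 1 and variance at most 2. On $\{\tau_{k+1}<\infty\}$ we have $Y\leq1/4$. By Cantelli's inequality, the conditional probability of this event is at most
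\[
q=\frac{2}{2+(3/4)^2}=\frac{32}{41}.
\]
Thus ${\rm Prob}(\tau_k<\infty)\leq q^k$.

The bound on single steps gives $X_{\tau_j}\geq8^{-j}$ whenever $\tau_j$ is finite. If $\tau_j$ is the last finite time, then $X>8^{-j}/4$. Therefore
\[
{\rm Prob}(X\leq8^{-k}/4)\leq q^{k+1}\leq 8^{-(k+1)/9},
\]
since $\ln(41/32)/\ln8>0.119$. For $\varepsilon\leq1/4$, choose $k\ge0$ with $8^{-k-1}<4\varepsilon\leq8^{-k}$. This proves (\ref{low}), which is trivial for larger $\varepsilon$.

\medskip\noindent{\em Magnetisation.} H\"older's inequality gives
\[
\langle M^2\rangle^3\leq\langle|M|\rangle^2\langle M^4\rangle,
\]
and the same holds for the combined thermal and disorder average. We apply (\ref{mom}) with $n=2$, first to fixed couplings and then to random ones. Together with Jensen's inequality, this gives
\begin{equation}
S/3\leq V^2m^2\leq S,\qquad \bar S/3\leq V^2\bar m^2\leq\bar S.\label{ms}
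\end{equation}
Part (iii) follows. \hfill$\square$

\medskip
The values measured in Ref.~\cite{BCBJ}, $R_{\chi'}\approx0.17$ and $R_m\approx0.05$, lie well inside these bounds. The theorem adds that the widths cannot drift to infinity at any scale. It also controls the statistical error of a simulation. With $N_s$ independent samples, the relative standard deviation of $\bar\chi'$ or $\bar m$ due to disorder is at most $\sqrt{2/N_s}$, whatever the values of $L$, $p$ and $K$.

\section{Critical behaviour}\label{s4}

From now on we consider the diluted model, with $n_b=dL^d$ bonds.

\subsection{Finite-Size Scaling Study}

\subsubsection{Susceptibility and magnetisation exponents}

By (\ref{up}) and (\ref{low}), the variable $\ln X$ has exponential tails with absolute constants. The median of $\chi'$ and its geometric mean are therefore within constant factors of $\bar\chi'$. So is the power mean $(\overline{\chi'^s})^{1/s}$, for every fixed nonzero $s>-1/9$. Part (iii) gives the same conclusion for $m$.

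Along any sequence of couplings $K_L$ with a finite positive limit, all these averages thus define the same $\gamma/\nu$ and the same $\beta/\nu$. Moreover, (\ref{ms}) reads
\[
KV\bar m^2\leq\bar\chi'\leq3KV\bar m^2 .
\]
If either exponent exists, so does the other, and $2\beta/\nu+\gamma/\nu=d$.

The fits of Ref.~\cite{BCBJ} use the connected susceptibility $\chi$. To include it, let
\[
v=\overline{\langle M^4\rangle-\langle M^2\rangle^2}\,\big/\,\bar S^2
\]
measure the thermal spread of $M^2$. We claim that
\begin{equation}
\chi\leq\tfrac23\chi',\qquad \bar\chi\geq\tfrac1{30}v^2\,\bar\chi'.\label{conn}
\end{equation}
The first inequality follows from (\ref{ms}). For the second, let $a$ and $b$ be the values of $|M|$ in two independent thermal copies of one sample, and let $\mathbb E$ be the full average. Then
\[
\mathbb E(a^2-b^2)^2=2v\bar S^2,\qquad \mathbb E(a-b)^2=2\bar S\,\bar\chi/\bar\chi' .
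\]
Also $(a-b)^2(a+b)^4\leq2(a^6+b^6)$, and the right side has mean at most $60\bar S^3$ by (\ref{mom}). The Cauchy--Schwarz inequality gives $4v^2\leq120\,\bar\chi/\bar\chi'$, as claimed.

Hence $2\beta/\nu+\gamma/\nu\leq d$ whenever these exponents exist and $\gamma/\nu$ is defined from $\bar\chi$. If $v$ stays away from zero, equality holds and $R_\chi\leq1200/v^4$ stays bounded.

\subsubsection{Correlation length exponent}

In Ref.~\cite{BCBJ}, $\nu$ is obtained from $d\ln\bar m/dK\sim L^{1/\nu}$. The argument of Ref.~\cite{CCFS} bounds the derivative of a probability. Theorem~1 allows it to be applied to this logarithmic derivative, although $\bar m$ may be very small.

\medskip\noindent{\bf Proposition 3.} {\em For $F=m$ or $F=S$, and all $K>0$,}
\begin{equation}
\partial_K\ln\bar F\leq\frac{A\,L^{d/2}}{\sinh K},\qquad A=\sqrt{\frac{2dp}{1-p}}.\label{harris}
\end{equation}

\noindent{\em Proof.} Both observables are nondecreasing in each coupling. For $S$ this is the Griffiths inequality. For $m$ we use the random-cluster representation, whose law is stochastically increasing in the couplings~\cite{Grimmett}. Given the clusters, $M$ is the sum of their sizes with independent random signs. Merging clusters of sizes $a$ and $b$ changes the mean of $|M|$ from $[\varphi(a+b)+\varphi(a-b)]/2$ to $\varphi(a+b)$. Here $\varphi(u)$ is the mean of $|u+W|$, with $W$ the contribution of the other clusters. Since $\varphi$ is even and convex, the mean does not decrease.

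As a function of one $t=t_e$, the observable has the form
\[
F(t)=F(0)+\frac{ct}{1+t\langle\sigma_e\rangle_0},\qquad c\geq0 .
\]
So $tF'(t)$ lies between $\frac12[F(t)-F(0)]$ and $F(t)-F(0)$. Using $d\ln t/dK=1/\sinh K$ and summing over the bonds, we get a comparison of the type used in Ref.~\cite{ACCN}:
\begin{equation}
\frac{p\,\partial_p\bar F}{2\sinh K}\leq\partial_K\bar F\leq\frac{p\,\partial_p\bar F}{\sinh K}.\label{pK}
\end{equation}
Let $N$ be the number of bonds present. Then
\begin{equation}
\partial_p\bar F=\frac{{\rm Cov}(F,N)}{p(1-p)}
\leq\bar F\sqrt{\frac{R_F\,n_b}{p(1-p)}},\label{russo}
\end{equation}
and $R_F\leq2$ completes the proof. \hfill$\square$

\medskip
In three dimensions this estimator therefore cannot give an asymptotic value of $1/\nu$ above $3/2$. This agrees with the interpretation of the value $1.52(2)$, found at $p=0.7$ in Ref.~\cite{BCBJ}, as an effective exponent.

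\subsubsection{Critical couplings of single samples}

For a sample $\omega$, let $K_\omega(s)$ be the smallest coupling at which $S\geq s$, or $\infty$ if there is none. Define $\bar K(s)$ in the same way from $\bar S$.

\medskip\noindent{\bf Proposition 4.} {\em Let $s\geq V$ and $\Lambda>1$, with $\Lambda^2s<\bar S(K=\infty)$. With probability at least $1-(4/\Lambda)^{1/9}-1/\Lambda$,}
\begin{equation}
K_\omega(\Lambda^3s)-K_\omega(s)\geq\frac{\ln\Lambda\,\sinh K_\omega(s)}{A}\,L^{-d/2}.\label{single}
\end{equation}

\noindent{\em Proof.} Put $K_1=\bar K(\Lambda s)$ and $K_2=\bar K(\Lambda^2s)$. By (\ref{low}), $S(K_1)\geq s$ except with probability $(4/\Lambda)^{1/9}$. By Markov's inequality, $S(K_2)<\Lambda^3s$ except with probability $1/\Lambda$. Outside these two events,
\[
K_\omega(s)\leq K_1<K_2\leq K_\omega(\Lambda^3s).
\]
Integrating (\ref{harris}) from $K_1$ to $K_2$ gives
\[
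\ln\Lambda\leq AL^{d/2}(K_2-K_1)/\sinh K_1 ,
\]
and (\ref{single}) follows. \hfill$\square$

\medskip
Suppose, as in Ref.~\cite{PSZ}, that each sample obeys finite-size scaling around its own critical coupling, with an intrinsic exponent $\nu_0$. Then $S$ passes between two fixed small multiples of its critical value within a window of width $O(L^{-1/\nu_0})$. Taking $\Lambda$ large in (\ref{single}) forces $\nu_0\geq2/d$. The averaging procedure therefore cannot hide a smaller exponent in this model.

\subsubsection{Canonical dilution}

Now place exactly $N_0$ bonds uniformly at random, with $0<N_0<n_b$. We compare this ensemble with independent dilution at $p=N_0/n_b$. Bars still refer to independent dilution.

\medskip\noindent{\bf Proposition 5.} {\em The bounds (\ref{up}) and (\ref{low}) hold in the canonical ensemble with an extra factor 2. For $F=m$ or $F=S$, the two ensembles can be coupled so that}
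\begin{equation}
\frac{\mathbb E|F_{\rm can}-F|}{\bar F}\leq
\sqrt{\frac{20(1-p)}{dp}}\;\sinh K\;\frac{\partial_K\ln\bar F}{L^{d/2}}.\label{can}
\end{equation}

\noindent{\em Proof.} Order the bonds uniformly at random, and let $\omega_j$ consist of the first $j$ of them. Take an independent binomial variable $N$ with parameters $n_b$ and $p$. Then $\omega_{N_0}$ and $\omega_N$ realise the two ensembles.

A binomial variable with integer mean has that mean as a median~\cite{JS}. Hence $N\geq N_0$ and $N\leq N_0$ each have probability at least $1/2$. Every increasing or decreasing event is thus at most twice as likely for $\omega_{N_0}$ as for $\omega_N$. This proves the first assertion.

The function $f(j)=\mathbb EF(\omega_j)$ is nondecreasing. Put $D=|f(N)-f(N_0)|$ and $U=|N-N_0|$. Monotonicity of $F$ gives
\[
\mathbb E|F_{\rm can}-F|=\mathbb ED,\qquad {\rm Cov}(F,N)=\mathbb E(DU).
\]
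On each of the events $N>N_0$ and $N<N_0$, the variable $D$ is a nondecreasing function of $U$. Each event has probability at most $1/2$ and carries half of $\mathbb EU$, so the conditional mean of $U$ is at least $\mathbb EU$. Chebyshev's association inequality then yields $\mathbb E(DU)\geq\mathbb ED\,\mathbb EU$.

Let $w^2=n_bp(1-p)\geq1/2$ be the variance of $N$. Then $\mathbb EU^4\leq3w^4+w^2\leq5w^4$, and H\"older's inequality gives $\mathbb EU\geq w/\sqrt5$. Combining this with the identity in (\ref{russo}) and the lower bound in (\ref{pK}) gives (\ref{can}). \hfill$\square$

\medskip
By the first assertion, $\bar\chi'$ and $\bar m$ change by at most constant factors between the ensembles, so the exponents $\gamma/\nu$ and $\beta/\nu$ defined from them are the same.

If in addition $\partial_K\ln\bar F=o(L^{d/2})$, as is the case for $\nu>2/d$, the two laws of $F/\bar F$ merge. The uniform tail bounds then make all their moments merge too, including $R_F$. This proves, under that condition, the conclusion of the renormalization group argument of Ref.~\cite{AHW}. For $\nu=0.683$ the right side of (\ref{can}) decays only as $L^{-0.036}$, so it leaves room for the differences seen in simulations~\cite{WD}.

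\subsection{Temperature Scaling}

The comparison between a sample and the average can be made at all temperatures at once.

\medskip\noindent{\bf Proposition 6.} {\em There are constants $c,C>0$, depending only on $d$, such that with probability tending to one as $L\to\infty$,
\begin{equation}
\frac{c}{(\ln L)^{10}}\leq\frac{\chi'(K,\omega)}{\bar\chi'(K)}\leq C\ln\ln L
\quad\hbox{for all }K>0 .
\end{equation}
The convergence is uniform in $p$, and it holds in both ensembles.}

\medskip\noindent{\em Proof.} The function $\bar S(K)$ is continuous and nondecreasing on $[0,\infty]$, with values in $[V,V^2]$. Put $r=\lceil\log_2V\rceil$, and choose $0=K_0\leq\dots\leq K_r=\infty$ with $\bar S(K_{j+1})\leq2\bar S(K_j)$. For $K_j\leq K\leq K_{j+1}$, monotonicity gives
\[
X(K_j)/2\leq X(K)\leq2X(K_{j+1}).
\]
Apply (\ref{up}) with $\lambda=6\ln r$ and (\ref{low}) with $\varepsilon=r^{-10}$ at each $K_j$. The total probability of an exception is $O(r^{-1/9})$. By Proposition~5 it is at most doubled in the canonical ensemble. \hfill$\square$

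\medskip
We turn to the amplitude ratio. Ref.~\cite{BCBJ} uses $\chi$ in both phases, whereas the usual amplitude $\Gamma_+$ refers to $\chi'$. Its authors note that the amplitudes depend on this choice, and the conversion can be made exactly. Define
\[
g=\overline{3S^2-\langle M^4\rangle}\,\big/\,\bar S^2,
\]
which measures the non-Gaussian part of the thermal fluctuations.

\medskip\noindent{\bf Proposition 7.} {\em We always have $R_{\chi'}\leq g/3$. Along any sequence of systems with $g\to0$,}
\begin{equation}
\bar\chi/\bar\chi'\longrightarrow1-2/\pi .\label{conv}
\end{equation}

\noindent{\em Proof.} The first assertion is (\ref{mom}) with $n=2$. For the second, put $g_\omega=3-\langle M^4\rangle/S^2\ge0$. The Lee--Yang theorem gives $\langle e^{zM}\rangle=\prod_j(1+z^2/y_j^2)$ with real $y_j$~\cite{NewmanLY}. Since $0\leq u-\ln(1+u)\leq u^2/2$ for $u\ge0$, we have for real $z$
\[
0\leq z^2/2-\ln\langle e^{zM/\sqrt S}\rangle\leq g_\omega z^4/24 .
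\]
So $M/\sqrt S$ tends to a standard normal variable as $g_\omega\to0$, and $\chi/\chi'\to1-2/\pi$. Given $\delta>0$, choose $u>0$ such that $g_\omega\leq u$ implies $|\chi/\chi'-1+2/\pi|\leq\delta$. Because $\overline{X^2g_\omega}=g$, the Cauchy--Schwarz inequality gives
\[
|\bar\chi/\bar\chi'-1+2/\pi|\leq\delta+\sqrt{g/u}.
\]
Let $g\to0$ and then $\delta\to0$. \hfill$\square$

\medskip
The factor $1-2/\pi$ is familiar for pure systems~\cite{BH}. To apply it to the data, we make the usual assumption that the amplitudes were read off in the regime $L\gg\xi$. There $g$ is small above $T_c$, while below $T_c$ the quantity $\chi$ is the susceptibility of one ordered phase. The ratios of Ref.~\cite{BCBJ} must then be multiplied by $\pi/(\pi-2)\approx2.752$, as in Table~\ref{tab1}. Their overall estimate $1.50(20)$ becomes $4.1(6)$. This is about one error bar from the pure value $4.75(3)$ quoted there, so these data do not separate the two fixed points through the amplitude ratio.

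\begin{table}
\caption{Amplitude ratio $\Gamma_+/\Gamma_-$ from Ref.~\cite{BCBJ}, before and after the conversion (\ref{conv}). The errors are the published ones, rescaled.}
\begin{center}
\begin{tabular}{llll}
\hline
$p$ & $0.7$ & $0.55$ & $0.4$\\
\hline
published & $1.62(10)$ & $1.50(10)$ & $1.48(20)$\\
converted & $4.46(28)$ & $4.13(28)$ & $4.07(55)$\\
\hline
\end{tabular}
\end{center}
\label{tab1}
\end{table}

\section{Conclusions}\label{s5}

Bounded sample-to-sample fluctuations at the random fixed point were predicted by the renormalization group and observed at three dilutions for $L\leq96$. For $m$ and $\chi'$ we have proved them at all dilutions, temperatures and sizes, with absolute constants. The distributions of these observables cannot broaden without limit. Their exponents do not depend on the choice of average or ensemble, and individual samples obey the Harris bound.

Several questions remain open. We have not shown that $R_m$ and $R_{\chi'}$ stay positive at criticality in three dimensions. Our statements on the width of the connected susceptibility require $v$ to stay positive. Theorem~2 uses the independence of the bonds, so site dilution would need a further argument.

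\end{document}
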